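\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{mainthm}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}[lemma]{Remark}

\newcommand{\dd}{\mathrm{d}}
\newcommand{\I}{\mathrm{i}}
\newcommand{\sJ}{\mathscr{J}}
\newcommand{\sU}{\mathscr{U}}
\newcommand{\fH}{\mathfrak{H}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\Lie}{\mathcal{L}}
\newcommand{\bs}{\boldsymbol}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\RE}{Re}
\DeclareMathOperator{\Ric}{Ric}

\title{An elementary derivation of the Hitchin-cscK system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
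\maketitle

\begin{abstract}
\noindent We give a short, self-contained proof of the hyperk\"ahler
extension of the Donaldson--Fujiki moment map found by Scarpa and Stoppa,
including the explicit form of the Hitchin-cscK equations in every
dimension. The metric is written in terms of the anticommutator with one
matrix, and is shown to be hyperk\"ahler by differentiating two quadratic
matrix identities. A single integration by parts then gives all the moment
maps. We assume neither the theorem of Biquard and Gauduchon nor that of
Donaldson and Fujiki.
\end{abstract}

\section{Introduction}

Let $(M,\omega)$ be a closed symplectic manifold of dimension $2n$, and let
$\sJ$ be its space of compatible almost complex structures. By work of
Fujiki~\cite{Fu} and Donaldson~\cite{Do1}, the Hermitian scalar curvature
$S(J)$ gives a moment map for the action of $\mathrm{Ham}(M,\omega)$ on the
K\"ahler manifold $\sJ$. In gauge theory, passing from the space of
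connections to its cotangent bundle turns a K\"ahler reduction into a
hyperk\"ahler one and produces Hitchin's equations~\cite{Hi}.
Donaldson~\cite{Do2} took the corresponding step for $\sJ$ when $n=1$.

The general case is the main result of Scarpa's thesis
\cite[Theorems~1 and~2]{Sc1}, based on his work with Stoppa~\cite{SS1,SS2}.
A point of $T^*\!\sJ$ is a pair $(J,\alpha)$, where
$\alpha\colon T^{1,0}M\to T^{0,1}M$ is symmetric for the metric
$g=g_J=\omega(-,J-)$. For integrable $J$ the moment map equations form the
\emph{Hitchin-cscK system}
\begin{equation}\label{eq:system}
\begin{cases}
\Div(\partial^*\alpha)=0,\\
2S(J)-2\hat S+\Div X(J,\alpha)=0,
\end{cases}
\end{equation}
where $\hat S$ is the average of $S(J)$ and, with
$\hat\alpha=\frac12\big(1+\sqrt{1-\alpha\bar\alpha}\,\big)^{-1}$,
\begin{equation}\label{eq:X}
X(J,\alpha)=2\RE\Big(g(\nabla^a\alpha,\bar\alpha\hat\alpha)\,\partial_{z^a}
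-g(\nabla^{\bar b}\alpha,\bar\alpha\hat\alpha)\,\partial_{\bar z^b}
-2\nabla^*(\alpha\bar\alpha\hat\alpha)\Big).
\end{equation}
Our purpose is to give a simpler proof of this result. The existence of
solutions, studied in the later chapters of~\cite{Sc1}, is not discussed
here.

\subsection{Summary of results}

Let $\sU\subset T^*\!\sJ$ be the open set on which all eigenvalues of
$\alpha\bar\alpha$ are less than $1$ at every point of $M$. In terms of the
real endomorphism $A=\alpha+\bar\alpha$, the condition is $A^2<1$. Put
\[
\ip BC=\tfrac12\Tr(BC),\qquad s=\sqrt{1-A^2},\qquad La=\tfrac12(sa+as).
\]
We record a tangent vector to $\sU$ as a pair $(a,b)$, where $a$ is the
variation of $J$, and $b$ is the part of the variation of $A$ that
anticommutes with $J$.

\begin{mainthm}[\cite{SS1,Sc1}]\label{thm:1}
The metric
\[
\bs G\big((a,b),(a',b')\big)
=\int_M\Big(\ip{La}{a'}+\ip{L^{-1}b}{b'}\Big)\frac{\omega^n}{n!}
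\]
on $\sU$ is hyperk\"ahler. Its first complex structure and its holomorphic
symplectic form $\bs\Omega_2+\I\bs\Omega_3$ are the canonical ones of
$T^*\!\sJ$. The metric restricts to the Donaldson--Fujiki metric on the zero
section and is invariant under $\alpha\mapsto e^{\I\theta}\alpha$. The whole
structure is invariant under the symplectomorphisms of $M$.
\end{mainthm}

\begin{mainthm}[\cite{SS1,SS2,Sc1}]\label{thm:2}
The action of $\mathrm{Ham}(M,\omega)$ on $\sU$ is Hamiltonian for every
K\"ahler form of the hyperk\"ahler family. Moment maps for $\bs\Omega_1$ and
$\bs\Omega_2+\I\bs\Omega_3$ are, respectively,
\[
2S(J)-2\hat S+\Div X\qquad\text{and}\qquad\Div Y,
\]
where $X$ and $Y$ are given for every $J\in\sJ$ by~\eqref{eq:XY} below. If
$J$ is integrable, then $X$ is the vector field~\eqref{eq:X} and
$Y=-2\,\partial^*\alpha$, so the moment map equations
are~\eqref{eq:system}.
\end{mainthm}

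The existing proof starts from a theorem of Biquard and
Gauduchon~\cite{BG}, which expresses a hyperk\"ahler metric on the cotangent
bundle of a Hermitian symmetric space through a spectral function of the
curvature. To apply it, one computes the curvature of
$\mathrm{Sp}(2n)/\mathrm U(n)$, diagonalizes the resulting operator by the
Takagi--Autonne factorization, and differentiates the eigenvalues that occur
in the potential. The later paper~\cite{Sc2} also takes the hyperk\"ahler
property from~\cite{BG}. Other approaches to these finite-dimensional metrics
use adapted complex structures~\cite{DS,GI}, root theory~\cite{My}, or, for
projective space, rank-one projections~\cite{La}.

We replace both the theorem of~\cite{BG} and the computations needed to apply
it by Section~\ref{sec:model}. The quaternionic relations and positivity can
be read off from the formula for $\bs G$, so the only issue is whether the
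K\"ahler forms are closed. We exhibit primitives, using the identity of
Lemma~\ref{lem:key}. These same primitives give the moment maps. No
diagonalization occurs, and repeated eigenvalues need no special treatment.

What is new is this verification. The metric, including its shape as an
operator on horizontal vectors and the inverse operator on vertical ones,
belongs to~\cite{BG} and goes back to Calabi~\cite{Ca}. Our description of
tangent vectors is the homogeneous one used in~\cite{My}. The matrix
$(1+s)^{-1}A$ of Lemma~\ref{lem:key} is already visible in~\eqref{eq:X}, and
for $n=1$ it corresponds to a change of variables in~\cite{Do2}. Obtaining
the moment maps from invariant primitives is the method of~\cite{SS1}.

Section~\ref{sec:DF} contains the integration by parts and, to keep the paper
self-contained, a proof of the Donaldson--Fujiki theorem. That proof is the
argument of Garc\'{\i}a-Prada, Salamon and Trautwein~\cite{GST}, shortened by
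working in Darboux coordinates. Section~\ref{sec:HK} proves
Theorems~\ref{thm:1} and~\ref{thm:2}.

\subsection{Notation and conventions}

Integrals and divergences refer to the volume form $\omega^n/n!$. For a
$2$-form $\sigma$ we define $\Lambda\sigma$ by
$(\Lambda\sigma)\,\omega^n=n\,\sigma\wedge\omega^{n-1}$. The metric $g$ and
the pairing $\ip--$ are extended complex bilinearly. We normalize $\alpha$ by
$A=\alpha+\bar\alpha$, as in~\cite[\S2]{SS2}. Thus $2\alpha=A+\I JA$ and
$\alpha J=\I\alpha=-J\alpha$, and $\alpha$ acts on $T_J\sJ$ by
$a\mapsto\int_M\Tr(\alpha a)$.

The Chern connection of $J$ is the unique connection on $TM$ that preserves
$\omega$ and $J$ and whose torsion satisfies $T(Ju,v)=T(u,Jv)$;
see~\cite{Ga}. If $R$ is its curvature, the Ricci form is $\Ric=\ip JR$, and
$S(J)=\Lambda\Ric$.

The Lie algebra of $\mathrm{Ham}(M,\omega)$ consists of the functions $h$ of
mean zero, and is paired with functions by the $L^2$ product. We set
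$X_h=J\operatorname{grad}h$, and the infinitesimal action $\hat h$ on tensors
is $\Lie_{X_h}$. A moment map for a form $\bs\Omega$ is an equivariant map
$\mathfrak m$ with $\dd(\mathfrak m(h))=-\iota_{\hat h}\bs\Omega$. As
in~\cite{Sc1}, integrability of a complex structure in infinite dimensions
means that its Nijenhuis tensor vanishes.

\section{The Donaldson--Fujiki moment map}\label{sec:DF}

\subsection{Linear complex structures}\label{sec:linear}

Let $\fH$ be the manifold of linear complex structures on $\mathbb R^{2n}$
compatible with the standard symplectic form. Given $J\in\fH$, call a matrix
\emph{even} if it commutes with $J$ and \emph{odd} if it anticommutes with
$J$. An odd matrix is conjugate to its negative, so it has zero trace.
Consequently even and odd matrices are orthogonal for $\ip--$. We will often
use the identities
\begin{equation}\label{eq:basic}
\ip B{[C,E]}=\ip{[B,C]}E,\qquad [Ja,J]=2a\quad\text{for odd }a.
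\end{equation}

The tangent space $\fp_J=T_J\fH$ consists of the odd $g_J$-symmetric
matrices, and lies in $\mathfrak{sp}(2n)$. The K\"ahler structure of $\fH$
has metric $\ip--$, complex structure $a\mapsto Ja$, and form
$\Omega(a,a')=\ip{Ja}{a'}$. This form is closed: it equals
$\frac14\Tr(J\,\dd J\wedge\dd J)$, and $\dd J\wedge\dd J\wedge\dd J$ takes
odd values.

In a Darboux chart, an element of $\sJ$ is a map to $\fH$, and an element of
$\sU$ is a map to
\[
N=\{(J,A) : J\in\fH,\ A\in\fp_J,\ A^2<1\}.
\]
A change of chart acts pointwise by conjugation in $\mathrm{Sp}(2n)$. An
invariant form $k$ on $\fH$ or $N$ therefore defines a form $\bs k=\int_Mk$
on $\sJ$ or $\sU$, which is preserved by symplectomorphisms. For example,
$\bs\Omega$ is the Donaldson--Fujiki form. The map $k\mapsto\bs k$ commutes
with $\dd$. Indeed, it is enough to check this on finite-dimensional smooth
families of sections, where it is differentiation under the integral sign.

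\subsection{An integration by parts}

Let $\nabla$ be either the Levi-Civita connection of $g_J$ or the flat
connection of a Darboux chart. For a field of endomorphisms $E$, define the
$1$-form $\delta E(u)=\Tr\big(v\mapsto(\nabla_vE)u\big)$.

\begin{lemma}\label{lem:parts}
For fields of endomorphisms $B,C$ of $TM\otimes\mathbb C$, the $1$-form
\[
\beta=\beta_{B,C}:=\ip B{\nabla C}-\tfrac12\,\delta[B,C]
\]
does not depend on the choice of $\nabla$, and for every function $h$
\[
\int_M\ip B{\Lie_{X_h}C}=\int_Mh\,\Div(J\beta^\sharp)
=-\int_Mh\,\Lambda\dd\beta.
\]
\end{lemma}

\begin{proof}
The connection $\nabla$ is torsion-free and preserves the volume form. So for
a vector field $Z$ we have $\Lie_ZC=\nabla_ZC+[C,\nabla Z]$ and
$\Div(EZ)=\delta E(Z)+\Tr(E\,\nabla Z)$. By~\eqref{eq:basic},
\[
\ip B{\Lie_ZC}=\beta(Z)+\tfrac12\Div\big([B,C]Z\big),
\]
which shows that $\beta$ is independent of $\nabla$. Take $Z=X_h$ and
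integrate. Since $\beta(X_h)=-\dd h(J\beta^\sharp)$, we get the first
equality. The second follows from $\Div Z=\Lambda\dd(\iota_Z\omega)$ and
$\iota_{J\beta^\sharp}\omega=-\beta$.
\end{proof}

\subsection{The scalar curvature in Darboux coordinates}

\begin{prop}[\cite{Fu,Do1}]\label{prop:DF}
The map $J\mapsto2S(J)-2\hat S$ is a moment map on $(\sJ,\bs\Omega)$.
\end{prop}

\begin{proof}
Work in a Darboux chart with its flat connection, and regard $J$ as a map to
$\fH$. We claim that
\begin{equation}\label{eq:Ric}
2\Ric=\dd\,\delta J-J^*\Omega.
\end{equation}
Write the Chern connection as $\dd+\Gamma$, and let $u,v$ be constant vector
fields. Then $\Tr\Gamma_u=0$ and $\partial_uJ=[J,\Gamma_u]$. The torsion
condition reads
\[
\Gamma_uJv-\Gamma_{Ju}v=\Gamma_{Jv}u-\Gamma_vJu.
\]
Taking the trace in $v$ gives
$2\ip J{\Gamma_u}=\Tr\big(v\mapsto[J,\Gamma_v]u\big)=\delta J(u)$. Next, put
\[
c=\ip J{[\Gamma_u,\Gamma_v]}=\ip{\partial_uJ}{\Gamma_v}
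=-\ip{\partial_vJ}{\Gamma_u}.
\]
Since $R(u,v)=\partial_u\Gamma_v-\partial_v\Gamma_u+[\Gamma_u,\Gamma_v]$, we
find
\[
\big(\dd\ip J\Gamma\big)(u,v)=\Ric(u,v)+c,\qquad
(J^*\Omega)(u,v)=\ip{J\partial_uJ}{[J,\Gamma_v]}=2c,
\]
the last step by~\eqref{eq:basic}. This proves~\eqref{eq:Ric}.

Now vary $J$ with velocity $a$. As $\Omega$ is closed, Cartan's formula shows
that $J^*\Omega$ has derivative $\dd\ip{Ja}{\dd J}$. Hence $2\Ric$ has
derivative $\dd\big(\delta a-\ip{Ja}{\dd J}\big)=-\dd\beta_{Ja,J}$. By
Lemma~\ref{lem:parts}, the derivative of $\int_M2S(J)h$ is
$\int_M\ip{Ja}{\Lie_{X_h}J}=-\bs\Omega(\hat h,a)$. Equivariance holds because
$S(\varphi^*J)=\varphi^*S(J)$ for every symplectomorphism $\varphi$.
\end{proof}

\section{The hyperk\"ahler extension}\label{sec:HK}

\subsection{The metric on the model space}\label{sec:model}

Fix $(J,A)\in N$. For $a,b\in\fp_J$ put $\xi=\frac12Ja$, and consider the path
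obtained by conjugating $(J,A+tb)$ by $e^{t\xi}$. By~\eqref{eq:basic} its
velocity is $(a,[\xi,A]+b)$. As $[\xi,A]$ is even, this is the tangent vector
that we denote by $(a,b)$. By a dimension count, every tangent vector arises
in this way. If $F$ is a smooth equivariant matrix-valued function on $N$,
differentiating along the path gives
\begin{equation}\label{eq:dF}
\dd F(a,b)=[\xi,F]+\dot F,\qquad
\dot F:=\frac{\dd}{\dd t}\Big|_{t=0}F(J,A+tb).
\end{equation}
When $F$ takes values in $\fp_J$, the first summand is even and the second
lies in $\fp_J$.

The functions $s=\sqrt{1-A^2}$ and
\[
W=(1+s)^{-1}A
\]
are convergent power series in $A$, so they are smooth and equivariant, and
they commute with each other and with $A$. The matrix $s$ is even, symmetric
and positive definite, while $W\in\fp_J$. It follows that $L$ is a symmetric
operator on $\fp_J$ commuting with $a\mapsto Ja$. It is positive definite,
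because $\ip{La}a=\frac12\Tr(asa)$. From $A^2=(1-s)(1+s)$ we obtain
\begin{equation}\label{eq:W}
W(1+s)=A,\qquad AW=1-s,\qquad [JW,A]=2J(1-s).
\end{equation}

\begin{lemma}\label{lem:key}
In the notation of~\eqref{eq:dF}, $\;2L\dot W=b+WbW$.
\end{lemma}

\begin{proof}
The first two identities of~\eqref{eq:W} give $\dot W(1+s)+W\dot s=b$ and
$\dot s=-bW-A\dot W$. Substituting the second equation in the first, we get
$\dot W(1+s)-(1-s)\dot W=b+WbW$.
\end{proof}

On $N$ define $G\big((a,b),(a',b')\big)=\ip{La}{a'}+\ip{L^{-1}b}{b'}$ and
\[
I_1(a,b)=(Ja,-Jb),\qquad I_2(a,b)=(-L^{-1}b,La),\qquad I_3=I_1I_2.
\]
By the properties of $L$ just listed, $G$ is a Riemannian metric, and
$I_1,I_2$ are anticommuting isometries of square $-1$. The forms
$\Omega_k=G(I_k-,-)$, evaluated on $(a,b)$ and $(a',b')$, are
\begin{equation}\label{eq:forms}
\Omega_1=\ip{JLa}{a'}-\ip{JL^{-1}b}{b'},\qquad
\Omega_2+\I\Omega_3=\ip a{b'+\I Jb'}-\ip{a'}{b+\I Jb}.
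\end{equation}

\begin{prop}\label{prop:primitives}
Let $\pi\colon N\to\fH$ be the projection, and define the invariant $1$-forms
$\lambda=\ip{JW}{\dd A}$ and $\tau=\ip{A+\I JA}{\dd J}$ on $N$. Then
\[
\Omega_1=\pi^*\Omega-\dd\lambda,\qquad\Omega_2+\I\Omega_3=-\dd\tau.
\]
\end{prop}

\begin{proof}
By~\eqref{eq:dF}, the odd part of $\dd(A+\I JA)(a,b)$ is $b+\I Jb$. Since
$\dd J$ is odd, the second identity follows at once from~\eqref{eq:forms}.

For the first, let primes denote quantities attached to $(a',b')$.
By~\eqref{eq:dF} and the orthogonality of even and odd matrices, the value of
$\dd\lambda$ on $(a,b)$ and $(a',b')$ is
\[
\Big(\ip{[\xi,JW]}{[\xi',A]}-\ip{[\xi',JW]}{[\xi,A]}\Big)
+\Big(\ip{J\dot W}{b'}-\ip{J\dot W'}{b}\Big).
\]
By~\eqref{eq:basic} and the Jacobi identity, the first bracket equals
$\ip{[JW,A]}{[\xi,\xi']}$. Using~\eqref{eq:W} and
$[\xi,\xi']=\frac14[a,a']$, we rewrite it as
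\[
\tfrac12\ip{[J(1-s),a]}{a'}=\ip{Ja}{a'}-\ip{JLa}{a'}.
\]
For the second bracket, Lemma~\ref{lem:key} gives
$2J\dot W=JL^{-1}b+JL^{-1}Qb$, where $Qb=WbW$. The operator $Q$ on $\fp_J$ is
symmetric, commutes with $L$, and anticommutes with $b\mapsto Jb$. Hence
$JL^{-1}Q$ is symmetric, and it cancels in the bracket. The operator
$JL^{-1}$ is skew, so the bracket equals $\ip{JL^{-1}b}{b'}$. Adding the two
brackets and comparing with~\eqref{eq:forms} gives
$\dd\lambda=\pi^*\Omega-\Omega_1$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:1}}

All the tensors just defined are $\mathrm{Sp}(2n)$-invariant. So $G$
integrates to the metric $\bs G$ on $\sU$, and the $I_k$, applied pointwise,
give orthogonal almost complex structures $\bs I_k$ that satisfy the
quaternionic relations. These tensors are preserved by symplectomorphisms. By
Proposition~\ref{prop:primitives} and Section~\ref{sec:linear}, their
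K\"ahler forms are
\begin{equation}\label{eq:global}
\bs\Omega_1=\pi^*\bs\Omega-\dd\bs\lambda,\qquad
\bs\Omega_2+\I\bs\Omega_3=-\dd\bs\tau,
\end{equation}
and in particular they are closed.

Integrability follows as in~\cite[Lemma~6.8]{Hi}. Since
$\bs I_2+\I\bs I_3=\bs I_2(1-\I\bs I_1)$, the $(0,1)$-vectors of $\bs I_1$
form the kernel of the closed form $\sigma=\bs\Omega_2+\I\bs\Omega_3$. For
vector fields $U,V$ in this kernel,
$\iota_{[U,V]}\sigma=\Lie_U\iota_V\sigma-\iota_V\Lie_U\sigma=0$. So the kernel
is involutive and $\bs I_1$ is integrable. Permuting the indices cyclically
gives the same for $\bs I_2$ and $\bs I_3$.

The form $\tau=\Tr(\alpha\,\dd J)$ is the tautological form of the holomorphic
cotangent bundle, so $\sigma=-\dd\bs\tau$ is the canonical symplectic form.
Its kernel is therefore also the space of $(0,1)$-vectors of the canonical
complex structure, which must then equal $\bs I_1$. On the zero section $L=1$,
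so $\bs G$ restricts to $\int_M\ip a{a'}$. Finally, the circle action
$A\mapsto e^{-\theta J}A$ leaves $s$ unchanged and sends $(a,b)$ to
$(a,e^{-\theta J}b)$, so it preserves $\bs G$. \qed

\begin{rmk}
This is the same hyperk\"ahler structure as in~\cite{SS1,Sc1}, where the first
K\"ahler form of the model is defined to be $\pi^*\Omega+\dd\dd^c\rho$, with
$\rho=\frac12\Tr\big(1-s+\log\frac{1+s}2\big)$. Indeed, the chain rule gives
$\dd\rho(a,b)=\ip Wb$, and so $\dd^c\rho=-\dd\rho\circ I_1=-\lambda$.
\end{rmk}

\subsection{Proof of Theorem~\ref{thm:2}}

For an invariant $1$-form $\chi$, Cartan's formula gives
$\dd(\chi(\hat h))=-\iota_{\hat h}\dd\chi$, and $h\mapsto\chi(\hat h)$ is
equivariant. By~\eqref{eq:global} and Proposition~\ref{prop:DF}, the forms
$\bs\Omega_1$ and $\bs\Omega_2+\I\bs\Omega_3$ thus have the moment maps
\[
h\longmapsto\int_M\big(2S(J)-2\hat S\big)h-\int_M\ip{JW}{\Lie_{X_h}A},
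\qquad
h\longmapsto-\int_M\ip{2\alpha}{\Lie_{X_h}J}.
\]
Taking linear combinations, the action is Hamiltonian for every form of the
family. By Lemma~\ref{lem:parts}, the two maps are the functions
$2S(J)-2\hat S+\Div X$ and $\Div Y$, where $X=-J\beta_{JW,A}^\sharp$ and
$Y=-J\beta_{2\alpha,J}^\sharp$. Take $\nabla$ to be the Levi-Civita
connection. By~\eqref{eq:W} and $[\alpha,J]=2\I\alpha$, for every real
tangent vector $u$ we have
\begin{equation}\label{eq:XY}
\begin{aligned}
g(X,u)&=\ip{JW}{\nabla_{Ju}A}-\delta\big(J(1-s)\big)(Ju),\\
g(Y,u)&=\Tr(\alpha\,\nabla_{Ju}J)-2\I\,\delta\alpha(Ju).
\end{aligned}
\end{equation}

It remains to put~\eqref{eq:XY} in complex notation when $J$ is integrable,
so that $\nabla J=0$. For symmetric $E$ we have
$\delta E(u)=-g(\nabla^*E,u)$. Since
$\delta\alpha(Ju)=\I\,\delta\alpha(u)$, we get
\[
Y=-2\nabla^*\alpha=-2\,\partial^*\alpha.
\]
The restriction of $A^2$ to $T^{0,1}M$ is $\alpha\bar\alpha$, so
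\[
W=4\RE(\bar\alpha\hat\alpha),\qquad JW=4\RE(\I\,\bar\alpha\hat\alpha),\qquad
1-s=AW=4\RE(\alpha\bar\alpha\hat\alpha).
\]
As $1-s$ is even, $-\delta\big(J(1-s)\big)(Ju)=\delta(1-s)(u)$. This term
contributes $-4\RE\nabla^*(\alpha\bar\alpha\hat\alpha)$ to $X$, which is the
last summand of~\eqref{eq:X}. For the other term put
$\kappa(u)=\Tr(\bar\alpha\hat\alpha\,\nabla_u\alpha)
=g(\nabla_u\alpha,\bar\alpha\hat\alpha)$. The product
$\bar\alpha\hat\alpha\,\nabla_u\bar\alpha$ vanishes by type, so
\[
\ip{JW}{\nabla_{Ju}A}=2\RE\big(\I\,\kappa(Ju)\big)
=2\RE\big(\kappa(u^{0,1})-\kappa(u^{1,0})\big).
\]
Raising the index gives the first two summands of~\eqref{eq:X}. \qed

\end{document}
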